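\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\calO}{\mathcal O}
\newcommand{\calW}{\mathcal W}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\bp}{\overline\partial}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}

\title{A short proof of flatness near an anticanonical elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of a theorem of Chen--Filip--Sun--Tosatti--Zhang: if a complex surface has a smooth compact connected anticanonical divisor of self-intersection zero, then its anticanonical bundle is flat near the divisor and Hermitian semipositive. This includes every blowup of $\mathbb P^2$ at $9$ points of a smooth cubic.
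\end{abstract}
\maketitle

\section{Introduction}

\subsection{Flat metrics near a curve of self-intersection zero}
Let $D$ be a smooth compact connected curve in a complex surface $M$, and suppose that $D^2=0$. Its normal bundle $L=\calO_M(D)|_D$ then carries a flat Hermitian metric, and one would like to know when $\calO_M(D)$ carries one on a whole neighborhood of $D$.

Ueda \cite{Ueda} proved that it does if the formal obstructions vanish and $L$ is torsion or Diophantine; elliptic curves had been considered earlier by Arnold \cite{Arnold}. The examples in \cite[\S5.4]{Ueda} show that the arithmetic hypothesis cannot be dropped in general. Chen, Filip, Sun, Tosatti and Zhang recently discovered that anticanonical curves need no such hypothesis.

\begin{theorem}[{\cite[Theorem 1.1]{CFSTZ}}]\label{thm:main}
Let $M$ be a complex surface, compact or not, and let $D\in|K_M^{-1}|$ be smooth, compact and connected, with $D^2=0$. Then $\calO_M(D)$ has a flat Hermitian metric on some open neighborhood of $D$. Moreover, $K_M^{-1}\simeq\calO_M(D)$ has a smooth Hermitian metric on $M$ with semipositive curvature.
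\end{theorem}

The condition $D^2=0$ is the standing assumption of \cite[\S1.1]{CFSTZ}. The purpose of this note is to give a simpler proof of Theorem~\ref{thm:main}. It consists of solving an ordinary differential equation, integrating in one variable, and applying the contraction principle to absolutely convergent Fourier series. No result from \cite{CFSTZ} or from Ueda theory is used.

\subsection{Applications}
The best known special case is a question of Demailly--Peternell--Schneider \cite{DPS}, which was studied by Brunella \cite{Brunella} and Koike \cite{Koike}, among others, before being settled in \cite{CFSTZ}.

\begin{corollary}[{\cite[Corollary 1.2]{CFSTZ}}]\label{cor:nine}
If $M$ is obtained from $\mathbb P^2$ by $9$ successive blowups, each centered on the strict transform of a fixed smooth cubic, then $K_M^{-1}$ is Hermitian semipositive.
\end{corollary}

Koike--Takakura \cite[Corollary 1.2]{KT} have since found another route to this statement. They remove Ueda's arithmetic hypothesis for smooth hypersurfaces in compact K\"ahler manifolds, by combining his majorant method with a uniform estimate involving Laurent principal parts. Their theorem does not require $D$ to be anticanonical, but it does require a compact ambient space, so it does not contain Theorem~\ref{thm:main}.

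Theorem~\ref{thm:main} is also the new analytic ingredient in the classification of compact K\"ahler surfaces with semipositive anticanonical bundle, and in the exclusion of elliptic curves of Ueda type $(\gamma)$ from compact surfaces \cite[Theorems 1.3 and 1.6]{CFSTZ}. Those results are deduced there from its statement and from earlier literature. We do not change or repeat these deductions.

\subsection{Sketch of the proof}
Let $\Omega$ be the meromorphic $2$-form with a simple pole along $D$, and let $z$ and $w$ be flat coordinates on the base and the fibers of $L$. We look for an identification $\Psi$ between neighborhoods of $D$ in $L$ and in $M$ such that $dw\wedge\Psi^*\Omega=0$. The branches of $w\circ\Psi^{-1}$ are then holomorphic defining functions of $D$ which differ by constant factors of modulus one, and this is flatness.

Integral curves of holomorphic vector fields give a first identification $\Phi$, which is smooth, and holomorphic in $w$. Integrating with respect to $w$, we find functions $A,B$ vanishing on $D$ such that
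\[
 \Phi^*\Omega=\frac{dw}{w}\wedge dz+d(A\,dz+B\,d\bar z).
\]
For $\Psi(z,w)=\Phi(z,we^{f})$, with $f$ holomorphic in $w$, the condition to be satisfied becomes
\[
 \p_{\bar z}\bigl(f+A(z,we^f)\bigr)=\p_z\bigl(B(z,we^f)\bigr).
\]
Inverting $\p_{\bar z}$ alone would produce small divisors. Here we only need $S=\p_{\bar z}^{-1}\p_z$, which multiplies Fourier coefficients by numbers of modulus at most one. We are left with the equation
\begin{equation}\label{eq:intro}
 f=S\bigl(B(z,we^f)\bigr)-A(z,we^f).
\end{equation}
It contains no derivative of $f$, and its right hand side is a contraction on a small disc bundle.

\subsection{Relation to earlier methods}
The plan of first making the fibers holomorphic, and then rescaling them by $e^f$ so as to remove the $dz\wedge d\bar z$ component of $\Omega$, is due to \cite{CFSTZ}. So is the insight that $d\Omega=0$ compensates for the small divisors, and our bound on $S$ is the Fourier counterpart of the $L^2$ identity in \cite[Lemma 5.2]{CFSTZ}.

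The main new step is to take the primitive $A\,dz+B\,d\bar z$ \emph{before} introducing $f$. In \cite{CFSTZ} the nonlinear term is the pullback of a $2$-form, so it involves $df$. The lost derivative is recovered there by constructing an operator on closed forms in weighted Sobolev spaces of a cylindrical end, and composition estimates in those spaces are then needed \cite[Propositions 5.4 and 5.5]{CFSTZ}. In \eqref{eq:intro} there is no derivative to recover, and this analysis disappears. A second simplification is that an ordinary differential equation replaces the family of nonlinear Cauchy--Riemann problems solved in \cite[Proposition 4.1]{CFSTZ}. Finally, our maps are $C^1$ across $D$, so no asymptotic estimates or extension arguments are required.

The individual tools are classical. Fiberwise holomorphic substitutes for the exponential map have been used by Demailly, see e.g.\ \cite{Demailly}, and holomorphic flows are a standard source of such maps. The primitive is the one given by the relative Poincar\'e lemma, as in \cite{Weinstein}. The operator $S$ is the Beurling transform, used here as in the solution of the Beltrami equation \cite{AB}. Absolutely convergent Fourier expansions are a familiar setting for analytic nonlinearities coupled to a singular integral, see e.g.\ \cite{DR}. The passage from flatness to semipositivity is Brunella's \cite[p.~442]{Brunella}.

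\subsection*{Declaration on the use of AI}
This note, including its proofs, was produced by an AI system.

\section{The model space}
From now on $M$ and $D$ are as in Theorem~\ref{thm:main}. Let $s$ be a holomorphic section of $K_M^{-1}$ with zero divisor $D$. The $2$-form $\Omega:=1/s$ is holomorphic and nowhere zero on $M\setminus D$, and has a simple pole along $D$. Its residue is a holomorphic $1$-form on $D$ without zeros. We may therefore write $D=\C/\Lambda$ in such a way that the residue is $dz$.

A line bundle of degree zero on $D$ comes from a unitary character of $\Lambda$. Thus, for some $\chi:\Lambda\to U(1)$, the normal bundle is
\[
 L=(\C\times\C)/\Lambda,\qquad \gamma\cdot(z,w)=(z+\gamma,\chi(\gamma)w).
\]
We regard functions and forms on $L$ as $\Lambda$-invariant ones on $\C\times\C$; examples are $|w|$, $dz$ and $dw/w$. We identify $D$ with the zero section and put $L_r:=\{|w|<r\}\subset L$.

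Call a $C^1$ map $L_r\to M$ \emph{tubular} if it is the identity on $D$ and its differential induces the identity on the normal bundle of $D$. By the inverse function theorem and the compactness of $D$, a tubular map is a diffeomorphism onto an open neighborhood of $D$ once $r$ is decreased.

\section{The first diffeomorphism}

\begin{lemma}\label{lem:tube}
For some $R>0$ there is a smooth tubular embedding $\Phi:L_{2R}\to M$ which is holomorphic in $w$.
\end{lemma}

\begin{proof}
Cover $D$ by finitely many charts $V_j$ of $M$, each with a holomorphic vector field $v_j$ transverse to $D$. Let $\{\rho_j\}$ be a smooth partition of unity on $D$ with $\operatorname{supp}\rho_j\subset V_j\cap D$. For a normal vector $\zeta\in L$ at a point $p\in D$, set
\[
 v_\zeta:=\sum_j\rho_j(p)\,\ell_j(\zeta)\,v_j,
\]
where $\ell_j(\zeta)\in\C$ is the number for which $\ell_j(\zeta)v_j(p)$ represents $\zeta$, and terms with $\rho_j(p)=0$ are omitted. For fixed $\zeta$ the coefficients are constants, so $v_\zeta$ is a holomorphic vector field near $p$. Its value at $p$ represents $\zeta$. When $p$ is close to a given $p_0$, only indices with $p_0\in\operatorname{supp}\rho_j$ occur, so these fields are defined on a fixed neighborhood of $p_0$ and depend smoothly on $\zeta$.

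For small $\zeta$, solve $\dot x=v_\zeta(x)$ with $x(0)=p$, and put $\Phi(\zeta):=x(1)$. By smooth dependence on parameters and compactness, $\Phi$ is defined and smooth on some $L_{2R}$. Since $v_{t\zeta}=tv_\zeta$ for $t\in\C$, the map $t\mapsto\Phi(t\zeta)$ is the complex integral curve of $v_\zeta$ through $p$. It is holomorphic, with velocity $v_\zeta(p)$ at $t=0$. Hence $\Phi$ is holomorphic in $w$ and tubular, and it is an embedding after decreasing $R$.
\end{proof}

\begin{proposition}\label{prop:primitive}
There are smooth functions $A,B$ on $L_{2R}$, holomorphic in $w$ and vanishing on $D$, such that on $L_{2R}\setminus D$
\begin{equation}\label{eq:primitive}
 \Phi^*\Omega=\frac{dw}{w}\wedge dz+dA\wedge dz+dB\wedge d\bar z.
\end{equation}
\end{proposition}

\begin{proof}
Consider the closed form $\sigma:=\Phi^*\Omega-\frac{dw}{w}\wedge dz$. Near a point of $D$, take holomorphic coordinates $(Z,W)$ on $M$ with $D=\{W=0\}$ and $Z|_D=z$, scaled so that $dW$ induces the function $w$ on $L$. As the residue of $\Omega$ is $dz$, we have
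\[
 \Omega=\frac{dW}{W}\wedge dZ+G\,dW\wedge dZ
\]
with $G$ holomorphic. By Lemma~\ref{lem:tube} and Taylor's formula in $w$, for small $w$ we can write
\[
 Z\circ\Phi=z+wP,\qquad W\circ\Phi=we^{wQ},
\]
with $P,Q$ smooth and holomorphic in $w$. Therefore
\[
 \sigma=dw\wedge dP+d(wQ)\wedge d(z+wP)+\Phi^*(G\,dW\wedge dZ).
\]
So $\sigma$ extends smoothly across $D$. Its pullback to $D$ is zero, since each term contains the differential of a function vanishing on $D$. As $\Phi$ is holomorphic in $w$, on $\C\times\{|w|<2R\}$ we thus have
\[
 \sigma=a\,dw\wedge dz+b\,dw\wedge d\bar z+c\,dz\wedge d\bar z,
\]
where $a,b,c$ are smooth and holomorphic in $w$, and $c(z,0)=0$. Define
\[
 A(z,w):=\int_0^w a(z,t)\,dt,\qquad B(z,w):=\int_0^w b(z,t)\,dt.
\]
These are $\Lambda$-invariant, because $a\,dw$ and $b\,dw$ are. The form
\[
 \sigma-dA\wedge dz-dB\wedge d\bar z=(c+\p_{\bar z}A-\p_zB)\,dz\wedge d\bar z
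\]
is closed, so its coefficient is independent of $w$. This coefficient vanishes at $w=0$, hence everywhere.
\end{proof}

\section{The second diffeomorphism}
Let $0<r\leq R/e$, and let $f$ be a $C^1$ function on $L_r$, holomorphic in $w$, with $|f|\leq1$. On $L_r$ we put
\[
 \Psi_f(z,w):=\Phi(z,we^{f}),\qquad A[f]:=A(z,we^{f}),\qquad B[f]:=B(z,we^{f}).
\]
By \eqref{eq:primitive} and the chain rule, away from $D$ we have
\[
 \Psi_f^*\Omega=\frac{dw}{w}\wedge dz+d\bigl(f+A[f]\bigr)\wedge dz+d\bigl(B[f]\bigr)\wedge d\bar z.
\]
Since $f$, $A[f]$ and $B[f]$ are holomorphic in $w$, it follows that
\begin{equation}\label{eq:wedge}
 dw\wedge\Psi_f^*\Omega=\Bigl(\p_z\bigl(B[f]\bigr)-\p_{\bar z}\bigl(f+A[f]\bigr)\Bigr)\,dw\wedge dz\wedge d\bar z.
\end{equation}
In this section we choose $f$ so that the right hand side is zero.

\subsection{The key lemma}
For $\xi\in\C$ let $E_\xi(z):=\exp\bigl(\ii(\bar\xi z+\xi\bar z)\bigr)$, so that
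\begin{equation}\label{eq:characters}
 |E_\xi|=1,\qquad \p_zE_\xi=\ii\,\bar\xi E_\xi,\qquad \p_{\bar z}E_\xi=\ii\,\xi E_\xi.
\end{equation}
The unit circle bundle $\mathbb T=(\C\times U(1))/\Lambda$ of $L$ is a real $3$-torus. Its characters are those monomials $E_\xi(z)w^m$, $m\in\mathbb Z$, which are $\Lambda$-invariant, and the corresponding pairs $(\xi,m)$ form a lattice $\Gamma\subset\C\times\R$. For $r>0$, let $\calW_r$ be the Banach space of series
\[
 F=\sum_{(\xi,m)\in\Gamma,\ m\geq0}c_{\xi,m}E_\xi(z)w^m
 \qquad\text{with}\qquad
 \|F\|_r:=\sum|c_{\xi,m}|\,(1+|\xi|)\,r^m<\infty.
\]

\begin{lemma}\label{lem:key}
For every $r>0$ the following hold.
\begin{enumerate}
\item $\calW_r$ is a unital Banach algebra. Each $F\in\calW_r$ is a $C^1$ function on $L_r$, holomorphic in $w$, with $|F|\leq\|F\|_r$.
\item A smooth function on $L_{2r}$ which is holomorphic in $w$ restricts to an element of $\calW_r$.
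\item Let $S$ multiply $c_{\xi,m}$ by $\bar\xi/\xi$ if $\xi\neq0$, and by $0$ if $\xi=0$. Then for all $F\in\calW_r$,
\[
 \|SF\|_r\leq\|F\|_r,\qquad \p_{\bar z}(SF)=\p_zF.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Multiplying monomials adds their indices, and $1+|\xi+\xi'|\leq(1+|\xi|)(1+|\xi'|)$, so the norm is submultiplicative. By \eqref{eq:characters}, the series is bounded by $\|F\|_r$ on $L_r$, and it converges there locally uniformly together with its termwise first derivatives.

(2) If $F$ is such a function, then $F(z,rw)$ is smooth on $\mathbb T$, so its Fourier coefficients decay faster than any power of $|\xi|+|m|$. Those with $m<0$ vanish, by Cauchy's theorem on each fiber. We obtain an element of $\calW_r$ which equals $F$ on $\{|w|=r\}$, and hence on $L_r$ by the maximum principle on each fiber.

(3) The inequality holds because $|\bar\xi/\xi|=1$. The identity holds term by term, by \eqref{eq:characters}; when $\xi=0$ both sides are zero.
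\end{proof}

\subsection{Applying the contraction principle}

\begin{proposition}\label{prop:fixed}
For some $r\in(0,R/e]$ there is an $f\in\calW_r$, with $\|f\|_r\leq1$ and $f|_D=0$, such that
\begin{equation}\label{eq:goal}
 dw\wedge\Psi_f^*\Omega=0\qquad\text{on }L_r\setminus D.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:key}(2) we have $A,B\in\calW_R$. Choose $0<\delta\leq\frac12$ with
\[
 \delta\bigl(\|A\|_R+\|B\|_R\bigr)\leq\tfrac12,
\]
and set $r:=\delta R/e$. Write $A=\sum_{m\geq1}A_m$, where $A_m$ collects the terms of degree $m$ in $w$; degree zero is absent because $A|_D=0$. Then $\|A\|_R=\sum_m\|A_m\|_R$ and $e^m\|A_m\|_r=\delta^m\|A_m\|_R$.

For $f,g$ in the closed unit ball of $\calW_r$, the exponential series gives
\[
 \|e^{mf}\|_r\leq e^m,\qquad \|e^{mf}-e^{mg}\|_r\leq me^m\|f-g\|_r.
\]
Hence $A[f]=\sum_{m\geq1}A_me^{mf}$ converges in $\calW_r$. Since $m\delta^m\leq\delta$ for all $m\geq1$, we get
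\[
 \|A[f]\|_r\leq\delta\|A\|_R,\qquad \|A[f]-A[g]\|_r\leq\delta\|A\|_R\,\|f-g\|_r.
\]
The same holds for $B$. By Lemma~\ref{lem:key}(3), the map $f\mapsto S(B[f])-A[f]$ therefore sends the closed unit ball to itself and has Lipschitz constant at most $\frac12$. Let $f$ be its fixed point.

The series $A[f]$ and $B[f]$ contain only terms with $m\geq1$. So does $f$, and thus $f|_D=0$. Finally,
\[
 \p_{\bar z}\bigl(f+A[f]\bigr)=\p_{\bar z}\,S\bigl(B[f]\bigr)=\p_z\bigl(B[f]\bigr),
\]
and \eqref{eq:goal} follows from \eqref{eq:wedge}.
\end{proof}

\section{Completion of the proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $f$ be given by Proposition~\ref{prop:fixed}. Since $f|_D=0$, the differential of $(z,w)\mapsto(z,we^f)$ is the identity along $D$, so $\Psi_f$ is tubular. After decreasing $r$, it is a $C^1$ diffeomorphism from $L_r$ onto an open neighborhood $U$ of $D$.

Let $u$ be any local branch of $w\circ\Psi_f^{-1}$. It is a $C^1$ submersion which vanishes exactly along $D$. By \eqref{eq:goal}, away from $D$ we have
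\[
 \bp u\wedge\Omega=du\wedge\Omega=0.
\]
As $\Omega$ is a nowhere vanishing $(2,0)$-form there, $\bp u=0$ away from $D$, and by continuity also along $D$. So $u$ is a holomorphic local defining function of $D$, and $s/u$ is a local holomorphic frame of $K_M^{-1}\simeq\calO_M(D)$. Any two of these frames differ by locally constant factors $\chi(\gamma)\in U(1)$. Declaring them to have length one defines a flat Hermitian metric on $\calO_M(D)|_U$, for which $|s|=|u|$.

For the second assertion, note that $\varphi:=-\log|u|^2$ is well defined and pluriharmonic on $U\setminus D$. Choose a smooth convex function $\theta:\R\to\R$ which is constant for $t\leq-2\log(r/2)$ and equals $t$ for large $t$. Then $\theta(\varphi)$ is constant outside the compact set $\{|u|\leq r/2\}\subset U$, so it extends smoothly to $M\setminus D$ by that constant. Define a metric $h$ over $M\setminus D$ by $|s|_h^2:=e^{-\theta(\varphi)}$. Near $D$ it coincides with the flat metric above, so it extends smoothly to $M$. Its curvature vanishes near $D$ and outside $\{|u|\leq r/2\}$, and on $U\setminus D$ it equals
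\[
 \ii\,\p\bp\,\theta(\varphi)=\theta''(\varphi)\,\ii\,\p\varphi\wedge\bp\varphi\geq0.
\]
This proves the theorem. \qed

\subsection{Proof of Corollary \ref{cor:nine}}
A smooth plane cubic is anticanonical and has self-intersection $9$. When a point of a smooth anticanonical curve is blown up, the strict transform is again smooth and anticanonical, and its self-intersection drops by one. After $9$ blowups, Theorem~\ref{thm:main} applies. \qed

\begin{thebibliography}{CFSTZ26}

\bibitem[AB60]{AB}
L.~Ahlfors and L.~Bers,
\emph{Riemann's mapping theorem for variable metrics},
Ann. of Math. (2) \textbf{72} (1960), 385--404.

\bibitem[Arn76]{Arnold}
V.~I. Arnold,
\emph{Bifurcations of invariant manifolds of differential equations and normal forms in neighborhoods of elliptic curves},
Funct. Anal. Appl. \textbf{10} (1976), 249--259.

\bibitem[Bru10]{Brunella}
M.~Brunella,
\emph{On K\"ahler surfaces with semipositive Ricci curvature},
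Riv. Mat. Univ. Parma (N.S.) \textbf{1} (2010), 441--450.

\bibitem[CFSTZ26]{CFSTZ}
Y.~Chen, S.~Filip, S.~Sun, V.~Tosatti and J.~Zhang,
\emph{Compact K\"ahler surfaces with semipositive anticanonical bundle},
arXiv:2609.26716.

\bibitem[Dem20]{Demailly}
J.-P. Demailly,
\emph{Bergman bundles and applications to the geometry of compact complex manifolds},
arXiv:2003.04003.

\bibitem[DPS96]{DPS}
J.-P. Demailly, T.~Peternell and M.~Schneider,
\emph{Compact K\"ahler manifolds with Hermitian semipositive anticanonical bundle},
Compositio Math. \textbf{101} (1996), 217--224.

\bibitem[DR88]{DR}
J.~Duchon and R.~Robert,
\emph{Global vortex sheet solutions of Euler equations in the plane},
J. Differential Equations \textbf{73} (1988), 215--224.

\bibitem[Koi23]{Koike}
T.~Koike,
\emph{Hermitian metrics on the anti-canonical bundle of the blow-up of the projective plane at nine points},
Ann. Fac. Sci. Toulouse Math. (6) \textbf{32} (2023), 231--285.

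\bibitem[KT26]{KT}
T.~Koike and M.~Takakura,
\emph{Ueda-type linearization of global complete intersections in compact K\"ahler manifolds},
arXiv:2612.34962.

\bibitem[Ued83]{Ueda}
T.~Ueda,
\emph{On the neighborhood of a compact complex curve with topologically trivial normal bundle},
J. Math. Kyoto Univ. \textbf{22} (1982/83), 583--607.

\bibitem[Wei71]{Weinstein}
A.~Weinstein,
\emph{Symplectic manifolds and their Lagrangian submanifolds},
Advances in Math. \textbf{6} (1971), 329--346.

\end{thebibliography}

\end{document}
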